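\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Coupled $\textrm{d}$HYM connections on ruled surfaces]{A short construction of coupled $\textrm{d}$HYM connections on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlitzer and Stoppa constructed deformed Hermitian Yang-Mills (dHYM) connections on ruled surfaces which are coupled to the scalar curvature of a variable K\"ahler metric. We give a short proof of their theorem. After a linear change of unknowns dictated by the cohomology classes, the coupling constant is found by a parity argument, and the metric is positive because its momentum profile lies above the Fubini-Study profile. We also find the exact regularity of the metric in the borderline case, and the classes in which their conical solutions exist for all the prescribed angles.
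\end{abstract}

\maketitle

\section{Background and main results}

\subsection{The coupled equations}
Let $X$ be a compact complex surface with a K\"ahler form $\omega$ and a closed real $(1,1)$-form $F$. The \emph{Lagrangian phase} and \emph{radius} of $F$ are the polar coordinates in
\begin{equation*}
\frac{(\omega-\ii F)^2}{\omega^2}=(1-\ii\lambda_1)(1-\ii\lambda_2)=r_\omega(F)\,e^{\ii\Theta_\omega(F)},
\end{equation*}
where $\lambda_1,\lambda_2$ are the eigenvalues of $\omega^{-1}F$. In particular $r_\omega(F)\geq1$. Write $\hat r e^{\ii\hth}$ for the average of this complex function, and $\hat s$ for the average of the scalar curvature $s(\omega)$. We are concerned with the system
\begin{equation}\label{coupled}
\begin{cases}
\Theta_\omega(F)=\hth \mod 2\pi\\
s(\omega)-\alpha r_\omega(F)=\hat s-\alpha\hat r,
\end{cases}
\end{equation}
with coupling constant $\alpha\in\R$, which was derived from a moment map in \cite{SSgauge}. Its first line is the \emph{dHYM equation}.

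\subsection{Solutions on ruled surfaces}
Let $\mathcal L$ be a holomorphic line bundle of degree $k>0$ on a compact Riemann surface $\Sigma$ of genus $h$. Choose $\omega_\Sigma\in2\pi c_1(\mathcal L)$ with $\Ric(\omega_\Sigma)=s_\Sigma\omega_\Sigma$, so that $s_\Sigma=2(1-h)/k\leq2$. From now on $X=\mathbb P(\mathcal L\oplus\mathcal O)$. We denote a fibre by $C$, and the zero and infinity sections by $E_0$, $E_\infty$, with $E_0^2=k$. Given real numbers $k'>0$, $k_1$ and $k_2\neq0$, we fix the classes
\begin{equation}\label{classes}
\begin{aligned}
[\omega]&=2\pi[2E_0+k'C],\\
[F]&=2\pi[2(k_1-k_2)E_0+(2kk_2+k'(k_1+k_2))C],
\end{aligned}
\end{equation}
and put $x=k/(k+k')\in(0,1)$. When the parameters are integers, $\ii F$ is the curvature of a Hermitian line bundle.

The momentum construction, recalled in Section \ref{momentumSec}, describes $\omega$ by a function $\phi$ on $[-1,1]$, its \emph{momentum profile}. Our aim is a simple proof of the main result of \cite{SS}.

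\begin{thm}[{Schlitzer-Stoppa \cite[Theorem 1]{SS}}]\label{MainThm}
Assume the stability condition
\begin{equation}\label{stability}
1+(k_1+k_2)^2>x\left(1+(k_1-k_2)^2\right).
\end{equation}
Then there is exactly one triple $(\omega,F,\alpha)$ solving \eqref{coupled} on $X$ in which $\omega$, $F$ come from the momentum construction and lie in the classes \eqref{classes}. Its coupling constant is
\begin{equation}\label{alpha}
\alpha=\frac{\sqrt{4k_1^2+(1-k_1^2+k_2^2)^2}}{2(1+(k_1-k_2)^2)k_2^2}\,(-2+s_\Sigma x).
\end{equation}
If the two sides of \eqref{stability} are equal, there is a solution which is smooth on $X\setminus E_\infty$ and whose metric is $C^{1,1/2}$ up to $E_\infty$, in the sense that $\phi\in C^{1,1/2}([-1,1])$.
\end{thm}

Theorem \ref{MainThm} is proved in Sections \ref{dHYMSec} and \ref{coupledSec}. In \cite{SS} its last clause is written as $\omega\in C^{1,1/2}(X)$, and is read off from a power $3/2$ in the formula for $\phi$. We have specified the meaning because of the following complement, which shows that the clause is false if it is applied to the components of $\omega$ in holomorphic coordinates.

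\begin{prop}\label{RegProp}
When the two sides of \eqref{stability} are equal, the momentum profile and the local potentials of $\omega$ are $C^{2,1}$, hence $C^{1,1/2}$, as functions on $X$. The tensor $\omega$ is positive and Lipschitz on $X$, but it is not $C^1$.
\end{prop}

\subsection{Comparison with earlier work}
In \cite{SS} the dHYM equation is solved by radicals, and a branch is selected by evaluating at the endpoints. The result is substituted in the scalar curvature equation and integrated twice, after which four boundary conditions are solved for three constants. Positivity of the metric is then deduced from explicit formulae for a fourth derivative and for a difference of second derivatives. We know of no other proof.

We avoid these computations by expanding $\omega-\ii F$ in a basis of $\C$ supplied by the classes \eqref{classes}. One quadratic identity, \eqref{identity}, then gives both the phase and the radius. The dHYM solution is encoded in an increasing homeomorphism $v$ of $[-1,1]$, and the profile turns out to be
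\begin{equation}\label{profile}
\phi(\tau)=\frac{1-\tau^2}{2}+\frac{2-s_\Sigma x}{2(1/x-\tau)}\int_{-1}^\tau\left(v(\sigma)^2-\sigma^2\right)d\sigma.
\end{equation}
There is no need to compute $v$ or the integral. The integral vanishes at $\tau=1$ by parity, and it is nonnegative because the integrand changes sign just once. The argument treats the strict and borderline cases together, and does not use the standing assumption $k_1<0$ of \cite{SS}.

Some ingredients are borrowed. The geometric setting is that of Keller and T{\o}nnesen-Friedman \cite{KT}. That the dHYM equation is an exact ODE under Calabi symmetry was observed by Jacob and Sheu \cite{JS}; see also \cite{Jacob}. The use of the Fubini-Study profile as a reference is familiar from \cite{ACGT}. What we add is the choice of basis, the identity \eqref{identity} and Lemma \ref{JLemma}.

\subsection{Conical solutions}
The same method applies to metrics with cone angles $2\pi\beta_0$ along $E_0$ and $2\pi\beta_\infty$ along $E_\infty$, where, as in \cite{SS},
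\begin{equation}\label{angles}
0<\beta_0\leq1,\qquad\beta_\infty=\frac{2-(1+x)\beta_0}{1-x}.
\end{equation}

\begin{thm}\label{ConicThm}
Assume \eqref{stability}. In the classes \eqref{classes}, the momentum construction gives at most one solution of \eqref{coupled} with cone angles \eqref{angles}, and its coupling constant must be
\begin{equation}\label{alphaConic}
\alpha=\frac{\sqrt{4k_1^2+(1-k_1^2+k_2^2)^2}}{2(1+(k_1-k_2)^2)k_2^2}\cdot\frac{3+x+s_\Sigma x^2-3(1+x)\beta_0}{x}.
\end{equation}
The solution exists whenever this number is nonpositive. It exists for every $\beta_0\in(0,1]$ iff
\begin{equation}\label{conicCond}
2\left(1+(k_1+k_2)^2\right)\geq x(1+x+s_\Sigma x^2)\left(1+(k_1-k_2)^2\right).
\end{equation}
\end{thm}

This is proved in Section \ref{conicSec}. If $h\geq1$ or $k'\geq2$, then $x+s_\Sigma x^2\leq1$, and \eqref{conicCond} follows from \eqref{stability}. In \cite[Theorem 2]{SS} existence is asserted under \eqref{stability} alone, with positivity for $\alpha>0$ left to a numerical check. Remark \ref{example} shows that \eqref{conicCond} is a genuine further restriction.

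\medskip
\noindent\textbf{Plan of the paper.} Section \ref{momentumSec} collects standard formulae. We solve the first equation of \eqref{coupled} in Section \ref{dHYMSec} and the second in Section \ref{coupledSec}, which ends with the proof of Proposition \ref{RegProp}. Section \ref{conicSec} deals with cone angles and is not needed for Theorem \ref{MainThm}.

\section{Momentum construction}\label{momentumSec}

On $X_0=X\setminus(E_0\cup E_\infty)$, let $s$ be the logarithm of the squared norm for a Hermitian metric on $\mathcal L$ such that $\ii\del\delbar s=-\omega_\Sigma$. We omit pullbacks from the notation. The metrics of the momentum construction are
\begin{equation*}
\omega=\frac{\omega_\Sigma}{x}+\ii\del\delbar f(s)=t\,\omega_\Sigma+\phi\,\ii\,\del s\wedge\delbar s,
\end{equation*}
where
\begin{equation*}
\tau=f'(s)\in(-1,1),\qquad t=\frac1x-\tau,\qquad\phi(\tau)=f''(s)>0.
\end{equation*}
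Unless another variable is shown, primes now denote $d/d\tau$.

We use the standard compactification criterion, see \cite{HS} or \cite[Section 2]{KT}. The form $\omega$ extends as a K\"ahler form across $E_0=\{\tau=-1\}$, respectively $E_\infty=\{\tau=1\}$, iff $\phi$ is smooth up to the corresponding endpoint and satisfies there
\begin{equation}\label{bdryPhi}
\phi(\pm1)=0,\qquad\phi'(\pm1)=\mp1.
\end{equation}
In that case $\tau$ is a smooth function of $e^{s}$, respectively $e^{-s}$, near that section. A positive profile determines $\omega$ through $d\tau/ds=\phi(\tau)$, up to a translation of $s$. Translations are automorphisms of $X$, and we remove this ambiguity by requiring $\tau=0$ at $s=0$.

To a function $H(\tau)$ we attach the closed $(1,1)$-form
\begin{equation*}
\Omega[H]=-\ii\,d(H\,\delbar s)=H\,\omega_\Sigma-H'\phi\,\ii\,\del s\wedge\delbar s.
\end{equation*}
Then $\omega=\Omega[t]$ and $\ii\del\delbar g(s)=\Omega[-dg/ds]$. Averages against $\omega^2$ are averages against $t\,d\tau$, and
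\begin{equation}\label{wedge}
\frac{\Omega[H]\wedge\Omega[K]}{\omega^2}=-\frac{(HK)'}{2t}.
\end{equation}
Since $\Ric(\omega)=s_\Sigma\omega_\Sigma-\ii\del\delbar\log(t\phi)=\Omega[s_\Sigma+(t\phi)'/t]$, this gives the usual formula
\begin{equation}\label{scal}
s(\omega)=\frac{4\Ric(\omega)\wedge\omega}{\omega^2}=\frac{2s_\Sigma-(2t\phi)''}{t}.
\end{equation}

The ansatz of \cite{SS} for $F$ is $\Omega[k_1t+k_2(x^{-2}-1)/t]+\ii\del\delbar g(s)$, that is, $F=\Omega[H]$ for an unknown real function $H$. The forms $e^{\pm s}\ii\,\del s\wedge\delbar s$ extend smoothly across $E_0$, $E_\infty$ respectively, and are positive along the fibres. So, for smooth $\omega$, the form $F$ extends smoothly across a section if $H$ is smooth up to the corresponding endpoint, and only if $H$ is continuous there. Its integrals over $E_0$ and $E_\infty$, which span $H_2(X,\R)$, are $2\pi kH(-1)$ and $2\pi kH(1)$. Hence $\omega$ lies in the class \eqref{classes}, and $F$ does iff
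\begin{equation}\label{bdryH}
H(\pm1)=\frac{k_1+k_2}{x}\mp(k_1-k_2).
\end{equation}
By Stokes' theorem the same holds in the sense of currents if $H$ is smooth on $(-1,1)$, and continuous and of bounded variation on $[-1,1]$. This covers the singular solutions below.

We therefore look for $\phi\in C^1([-1,1])$ and $H\in C^0([-1,1])$, smooth on $(-1,1)$ and satisfying \eqref{bdryPhi}, \eqref{bdryH}. Uniqueness will be proved in this class.

\section{$\rm{d}$HYM on ruled surfaces}\label{dHYMSec}

Set
\begin{equation*}
p=1-\ii(k_1+k_2),\qquad q=1-\ii(k_1-k_2),\qquad\kappa=\frac{|q|^2}{|p|^2}.
\end{equation*}
The stability condition \eqref{stability} says that $\kappa x<1$. We only assume $\kappa x\leq1$, which implies that $m=x^{-2}-\kappa$ is positive.

We have $\omega-\ii F=\Omega[Z]$ with $Z=t-\ii H$, and \eqref{bdryH} reads $Z(\pm1)=p/x\mp q$. By \eqref{wedge},
\begin{equation*}
\hat re^{\ii\hth}=\frac{Z(1)^2-Z(-1)^2}{t(1)^2-t(-1)^2}=pq.
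\end{equation*}
As $k_2\neq0$, the numbers $p,q$ are a basis of $\C$ over $\R$. We can thus replace $H$ by the real functions $u,v$ defined by $Z=pu-qv$, which are subject only to
\begin{equation*}
u-v=t,\qquad u(\pm1)=\frac1x,\qquad v(\pm1)=\pm1.
\end{equation*}

\begin{lem}
We have
\begin{equation}\label{identity}
\frac{Z^2}{pq}=t^2+\Big(\frac pq-1\Big)(u^2-\kappa v^2)-\frac{4k_2^2}{|p|^2}\,v^2.
\end{equation}
\end{lem}

\begin{proof}
Expanding the squares gives $Z^2/(pq)-t^2=(p/q-1)u^2+(q/p-1)v^2$, and
\begin{equation*}
\kappa\Big(\frac pq-1\Big)+\Big(\frac qp-1\Big)=\frac{p\bar q-|q|^2+q\bar p-|p|^2}{|p|^2}=-\frac{|p-q|^2}{|p|^2}=-\frac{4k_2^2}{|p|^2}.\qedhere
\end{equation*}
\end{proof}

Consider the function
\begin{equation*}
T(v)=v+\frac1x-\sqrt{m+\kappa v^2}.
\end{equation*}
It satisfies $T(\pm1)=\pm1$, $T''(v)<0$ and $T'(1)=1-\kappa x\geq0$. So it restricts to an increasing homeomorphism of $[-1,1]$. The inverse $T^{-1}$ of this restriction is smooth on $[-1,1)$, and on $[-1,1]$ if $\kappa x<1$.

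\begin{prop}\label{dHYMProp}
For any profile $\phi$, the dHYM equation has a unique solution $H$ satisfying \eqref{bdryH}. It is given by $v=T^{-1}(\tau)$, and its radius is
\begin{equation}\label{radius}
r_\omega(F)=\hat r+2k_2^2\sqrt\kappa\,\frac{(v^2)'}{t}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{wedge} and \eqref{identity},
\begin{equation}\label{ratio}
\frac{(\omega-\ii F)^2}{pq\,\omega^2}=1-\Big(\frac pq-1\Big)\frac{(u^2-\kappa v^2)'}{2t}+\frac{2k_2^2}{|p|^2}\,\frac{(v^2)'}{t}.
\end{equation}
The dHYM equation asks for this function to be real and positive. Since $p/q\notin\R$, it is real iff $u^2-\kappa v^2$ is constant, and the boundary values show that the constant is $m$. Positivity is then automatic, because \eqref{ratio} never vanishes and equals $1$ where $v=0$.

As $m>0$ and $u(\pm1)>0$, the relation $u^2-\kappa v^2=m$ means $u=\sqrt{m+\kappa v^2}$. In view of $u=t+v$, this is $T(v(\tau))=\tau$. A continuous solution $v$ of the latter equation is injective, so with $v(\pm1)=\pm1$ it takes values in $[-1,1]$ and equals $T^{-1}$. Multiplying \eqref{ratio} by $\hat r=|p||q|$ gives \eqref{radius}.
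\end{proof}

\section{Coupled equations}\label{coupledSec}

From now on $v=T^{-1}(\tau)$. We need a single fact about this function.

\begin{lem}\label{JLemma}
The function $J(\tau)=\int_{-1}^\tau(v(\sigma)^2-\sigma^2)\,d\sigma$ vanishes at $\tau=1$ and is nonnegative on $[-1,1]$.
\end{lem}

\begin{proof}
The difference $\tau-v=T(v)-v$ is an even function of $v$. Its derivative is odd, so
\begin{equation*}
\int_{-1}^1v^2\,d\tau=\int_{-1}^1v^2\,T'(v)\,dv=\int_{-1}^1v^2\,dv,
\end{equation*}
that is, $J(1)=0$. Now $J'=-(\tau-v)(\tau+v)$. The factor $\tau-v$ is nonnegative by the concavity of $T$, while $\tau+v$ increases from $-2$ to $2$. So $J$ first rises from $0$ and then falls back to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Proposition \ref{dHYMProp}, only the second equation in \eqref{coupled} remains. Put
\begin{equation*}
c=2-s_\Sigma x>0,\qquad A=2k_2^2\sqrt\kappa\,\alpha,\qquad 2t\phi=t(1-\tau^2)+G.
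\end{equation*}
The conditions \eqref{bdryPhi} say that $G$ and $G'$ vanish at $\pm1$. Since $(t(1-\tau^2))''=6\tau-2/x$, formula \eqref{scal} becomes
\begin{equation}\label{scalG}
t\,s(\omega)=(2+2s_\Sigma x)\,t-(G'+c\tau^2)'.
\end{equation}
Integrating over $[-1,1]$ gives $\hat s=2+2s_\Sigma x$. By \eqref{radius}, the equation $s(\omega)-\hat s=\alpha(r_\omega(F)-\hat r)$ is therefore
\begin{equation}\label{ODE}
(G'+c\tau^2+Av^2)'=0.
\end{equation}
Together with $G'(\pm1)=0$, this is equivalent to
\begin{equation*}
G'=c(1-\tau^2)+A(1-v^2)=(c+A)(1-\tau^2)-AJ'.
\end{equation*}
As $J(\pm1)=0$, the remaining conditions $G(\pm1)=0$ hold iff $A=-c$ and $G=cJ$. So $\alpha$ and $\phi$ are uniquely determined. The equality $A=-c$ is \eqref{alpha}, because $1/\sqrt\kappa=|pq|/|q|^2$ and $pq=1-k_1^2+k_2^2-2\ii k_1$. The profile is \eqref{profile}, and by Lemma \ref{JLemma}
\begin{equation*}
\phi\geq\frac{1-\tau^2}{2}>0\quad\text{on }(-1,1).
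\end{equation*}

The functions $\phi$ and $H$ are smooth wherever $v$ is. If $\kappa x<1$ this is all of $[-1,1]$, and the solution is smooth on $X$. If $\kappa x=1$ the solution is smooth on $X\setminus E_\infty$. In that case $T'(1)=0>T''(1)$, so $v$ is a smooth function of $\sqrt{1-\tau}$. Hence $J'=v^2-\tau^2$ is $C^{1/2}$ and $\phi\in C^{1,1/2}([-1,1])$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RegProp}]
Let $y=\sqrt{1-\tau}$. As we just saw, $v$ is smooth in $y$, with $v=1-\gamma y+O(y^2)$ for some $\gamma>0$. So $J$ is smooth in $y$, with $J=\frac43\gamma y^3+O(y^4)$. By \eqref{profile} we get $\phi=y^2a(y)$, where $a$ is smooth, $a(0)=1$ and $a'(0)>0$.

Put $\rho=e^{-s/2}$. From $d\tau/ds=\phi$ we find
\begin{equation*}
\frac{d\log\rho}{dy}=\frac{1}{y\,a(y)},
\end{equation*}
which differs from $1/y$ by a smooth function. Thus $\rho/y$ is smooth and positive up to $y=0$, and we may use $\rho$ as a coordinate in place of $y$. It follows that $1-\tau$, $\phi$ and, up to a constant, $f(s)-s$ are products of $\rho^2$ with smooth functions of $\rho\geq0$. Near $E_\infty$, the function $\rho$ is a smooth positive multiple of $|w|$, where $w$ is a holomorphic fibre coordinate vanishing on $E_\infty$. So these three functions are $C^{2,1}$ there. Since $\omega=(1/x-1)\omega_\Sigma+\ii\del\delbar(f-s)$, this proves the first claim.

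For the second, write
\begin{equation*}
\omega=t\,\omega_\Sigma+\frac{\phi}{\rho^2}\,\big(e^{-s}\ii\,\del s\wedge\delbar s\big).
\end{equation*}
The coefficient $\phi/\rho^2$ is a smooth positive function of $\rho\geq0$, so $\omega$ is positive and Lipschitz. However,
\begin{equation*}
\frac{d}{dy}\log\frac{\phi}{\rho^2}=\frac{a'(y)}{a(y)}+\frac2y-\frac{2}{y\,a(y)}\longrightarrow3a'(0)\neq0\quad\text{as }y\to0.
\end{equation*}
So on each fibre this coefficient has a nonzero term linear in $|w|$, and is not differentiable at $w=0$.
\end{proof}

\begin{rmk}
The uniqueness part of the proof of Theorem \ref{MainThm} also applies when $\kappa x=1$. So the metric in Proposition \ref{RegProp} is the one found in \cite{SS}, and \eqref{bdryPhi}, \eqref{bdryH} admit no other, more regular, solution.
\end{rmk}

\section{Conical singularities}\label{conicSec}

Here we assume $\kappa x<1$. Following \cite[Section 5]{SS}, a metric of the momentum construction has cone angles $2\pi\beta_0$, $2\pi\beta_\infty$ when \eqref{bdryPhi} is replaced by
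\begin{equation}\label{bdryConic}
\phi(\pm1)=0,\qquad\phi'(-1)=\beta_0,\qquad\phi'(1)=-\beta_\infty.
\end{equation}
Proposition \ref{dHYMProp} is unaffected. To handle $\alpha>0$ we need an upper bound for $J$, and for this we borrow from \cite{SS} the idea of using the sign of a fourth derivative.

\begin{lem}\label{upperLemma}
We have
\begin{equation*}
\sup_{-1<\tau<1}\frac{J(\tau)}{(1+\tau)^2(1-\tau)}=\mu,\qquad\text{where }\mu=\frac{\kappa x}{2(1+\kappa x)}.
\end{equation*}
\end{lem}

\begin{proof}
Let $D=u-\kappa v=u\,T'(v)>0$. Then $v'=u/D$, $u'=\kappa v/D$ and $D'=-\kappa t/D$. Using $vD+ut=uD+\kappa vt=m$, we obtain
\begin{equation*}
v''=\frac{\kappa m}{D^3},\qquad v'''=\frac{3\kappa^2mt}{D^5},\qquad J^{(4)}=2vv'''+6v'v''=\frac{6\kappa m^2}{D^5}>0.
\end{equation*}
Moreover $J(-1)=J'(-1)=0$ and $J''(-1)=2-2v'(-1)=4\mu$. So the quotient in the statement tends to $\mu$ as $\tau\to-1$. The cubic $P=\mu(1+\tau)^2(1-\tau)$ agrees with $J$ to second order at $-1$, and in value at $1$. By the remainder formula for Hermite interpolation, for each $\tau\in(-1,1)$ there is $\zeta\in(-1,1)$ with
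\begin{equation*}
J(\tau)-P(\tau)=\frac{J^{(4)}(\zeta)}{24}(\tau+1)^3(\tau-1)<0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConicThm}]
Keep the notation $c$, $A$, $G$ of Section \ref{coupledSec}. By \eqref{angles} we may define
\begin{equation*}
\varepsilon=\Big(\frac1x+1\Big)(1-\beta_0)=\Big(\frac1x-1\Big)(\beta_\infty-1),
\end{equation*}
and \eqref{bdryConic} becomes $G(\pm1)=0$, $G'(\pm1)=-2\varepsilon$. By \eqref{scalG} the value of $\hat s$ is unchanged, so the equation is still \eqref{ODE}. It now gives
\begin{equation*}
G'=(c+A)(1-\tau^2)-2\varepsilon-AJ'.
\end{equation*}
The conditions $G(\pm1)=0$ hold iff $A=3\varepsilon-c$, which is \eqref{alphaConic}, and $2t\phi$ equals
\begin{equation*}
\psi_{\beta_0}=(t+\varepsilon\tau)(1-\tau^2)-(3\varepsilon-c)J.
\end{equation*}
This proves uniqueness, and shows that a solution exists iff $\psi_{\beta_0}>0$ on $(-1,1)$. The affine function $t+\varepsilon\tau$ has the positive endpoint values $\beta_0(1/x+1)$ and $\beta_\infty(1/x-1)$. So Lemma \ref{JLemma} gives existence when $A\leq0$.

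Finally, $\psi_{\beta_0}=\beta_0\psi_1+(1-\beta_0)\psi_0$, where $\psi_1>0$ on $(-1,1)$ and
\begin{equation*}
x\psi_0=(1+\tau)^2(1-\tau)-(3+x+s_\Sigma x^2)J.
\end{equation*}
Therefore solutions exist for all $\beta_0\in(0,1]$ iff $\psi_0\geq0$. By Lemmas \ref{JLemma} and \ref{upperLemma}, this happens iff $\mu(3+x+s_\Sigma x^2)\leq1$. The last inequality rearranges to $\kappa x(1+x+s_\Sigma x^2)\leq2$, which is \eqref{conicCond}.
\end{proof}

\begin{rmk}\label{example}
Take $h=0$, $k=2$, $k'=1$, $k_1=-10$ and $k_2=1$. Then $x=2/3$, $s_\Sigma=1$ and $\kappa x=122/123$, so \eqref{stability} holds. But
\begin{equation*}
\kappa x(1+x+s_\Sigma x^2)=\frac{122}{123}\cdot\frac{19}{9}>2.
\end{equation*}
Thus $\psi_0$ is negative somewhere, and for all sufficiently small $\beta_0$ the momentum construction gives no solution in these integral classes.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, III. Extremal metrics and stability}, Invent. Math. 173 (2008), 547--601.

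\bibitem{HS} A. Hwang and M. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. 354 (2002), 2285--2325.

\bibitem{Jacob} A. Jacob, \emph{The deformed Hermitian-Yang-Mills equation and level sets of harmonic polynomials}, arXiv:2204.01875.

\bibitem{JS} A. Jacob and N. Sheu, \emph{The deformed Hermitian-Yang-Mills equation on the blowup of $\mathbb P^n$}, arXiv:2009.00651.

\bibitem{KT} J. Keller and C. T{\o}nnesen-Friedman, \emph{Non trivial examples of coupled equations for K\"ahler metrics and Yang-Mills connections}, Cent. Eur. J. Math. 10 (2012), 1673--1687.

\bibitem{SSgauge} E. Schlitzer and J. Stoppa, \emph{Deformed Hermitian Yang-Mills connections, extended gauge group and scalar curvature}, arXiv:1911.10852.

\bibitem{SS} E. Schlitzer and J. Stoppa, \emph{Examples of dHYM connections in a variable background}, Canad. J. Math. 76 (2024), no. 5, 1609--1637; arXiv:2011.02896. Our numbering and comments refer to the arXiv version of November 2020.

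\end{thebibliography}
\end{document}
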